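\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf A DIRECT PROOF OF REGULARITY FOR THE DEGENERATE
COMPLEX MONGE-AMP\`ERE DIRICHLET PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Phong and Sturm on the homogeneous
Monge-Amp\`ere equation with a semipositive reference form. One lemma on finite
differences of the Perron envelope bounds both the gradient and the real Hessian
away from a divisor. For regularity at a flat boundary, the reference form is
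taken positive in the complex tangential directions, as it is for geodesic rays.
Without this condition, the $C^{1,\alpha}$ assertion is shown to hold in the
interior and to be false at the boundary.
\end{abstract}

\section{Introduction}

The geodesic ray of a test configuration solves a homogeneous complex
Monge-Amp\`ere equation on a manifold with boundary, with a reference form which
may degenerate along a divisor. The Perron method produces a solution at once.
The problem is its regularity, and the purpose of this paper is to read the
regularity directly from the Perron envelope.

The established route goes through non-degenerate equations. These are solved by
the theory of Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS}, Guan \cite{G}, Chen
\cite{C} and B\l ocki \cite{B12}, and one then looks for estimates which survive
in the limit. Phong and Sturm \cite{PS} obtained $C^{1,\alpha}$ regularity in this
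way, from B\l ocki's gradient estimate \cite{B09}, Yau's Laplacian estimate
\cite{Y}, Tsuji's weight \cite{Ts}, and a second order estimate at the boundary.
Chu, Tosatti and Weinkove \cite{CTW17,CTW18} reached $C^{1,1}$ by adding an
estimate for the largest eigenvalue of the real Hessian.

Direct arguments on envelopes go back to the work of Bedford and Taylor on the
ball \cite{BT76}. Berman \cite{Be} adapted them, using holomorphic vector fields,
to the fiber directions of a geodesic in an integral class. Berman and Demailly
\cite{BD}, with a correction by Di Nezza and Trapani \cite{DT}, bounded the
Laplacian of envelopes on closed manifolds, using Demailly's regularization by the
exponential map. Neither tool will be needed here.

\medskip
The setting is that of \cite{PS}. Write $dd^c=\frac i2\pl\bar\pl$. Let $M$ be a
compact connected complex manifold of dimension $m$, with smooth non-empty
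boundary and interior $M^\circ$. Let $\Omega_0\geq0$ be a smooth closed
$(1,1)$-form. Suppose that there are an effective divisor $E$ disjoint from
$\pl M$, a metric $H$ on $O(E)$, and $\e>0$ with
\begin{equation}\label{E}
\omega\equiv\Omega_0+\e\,dd^c\log H>0 .
\end{equation}
Let $\sigma$ be the canonical section of $O(E)$, and scale $H$ so that
$\|\sigma\|\leq1$. Then $\psi=\e\log\|\sigma\|^2$ satisfies
\begin{equation}\label{psi}
\psi\leq0,\qquad \Omega_0+dd^c\psi\geq\omega,
\end{equation}
with equality in the second relation off $E$. Norms, and the distance $d(z)$ to
$\pl M$, refer to $\omega$. The boundary is \emph{locally flat} if it is locally
of the form $\Re z_m=0$ in holomorphic coordinates. We consider the problem
\begin{equation}\label{MA}
(\Omega_0+dd^c\Phi)^m=0,\qquad \Omega_0+dd^c\Phi\geq0,\qquad\Phi|_{\pl M}=0,
\end{equation}
and, abbreviating plurisubharmonic to psh, the envelope
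\begin{equation}\label{env}
\Phi=\sup\{v:\ v\text{ is $\Omega_0$-psh on }M^\circ,\
\limsup_{z\to\pl M}v(z)\leq0\}.
\end{equation}

\begin{theorem}\label{main}
The envelope $\Phi$ is a bounded solution of \eqref{MA} in the sense of
pluripotential theory. There are constants $A,C$ for which the following hold.

{\rm(i)} $|\nabla\Phi|\leq C\|\sigma\|^{-A}$. Thus $\Phi$ is locally Lipschitz on
$M\setminus E$, boundary included.

{\rm(ii)} If $\pl M$ is locally flat and
\begin{equation}\label{P}
\Omega_0>0\ \text{ on the complex tangent spaces of }\pl M,
\end{equation}
then $|\nabla^2\Phi|\leq C\|\sigma\|^{-A}$. Thus $\Phi$ is locally $C^{1,1}$ on
$M\setminus E$, boundary included.
\end{theorem}

The proof is contained in \S2 and \S3. It involves no approximating equation, no
differentiation of the equation, and no curvature. In each chart we maximize the
mean of $\Phi$ over pairs of points at scale $r$. A change of chart amounts to
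multiplying $r$ by a bounded factor, and a Legendre transform in $\log r$ turns
this factor into a small additive error. The transforms can therefore be glued and
compared with $\Phi$. The use of this transform, its combination with $\psi$, and
the way a bound is extracted from it are due to Berman and Demailly \cite{BD}.
Gluing by maxima is the method of \cite{R,De,BK}. What appears to be new is the
choice \eqref{S} of the function to be transformed.

\medskip
The main existence and regularity theorem of \cite{PS}, Theorem 2 there, asserts
$C^\alpha$ and $C^{1,\alpha}$ regularity in place of (i) and (ii), and is stated
without \eqref{P}. Some such hypothesis is implicit in its proof: the boundary
estimate \cite[Lemma 1]{PS} is derived for a K\"ahler form and a potential
vanishing on $\pl M$, but is applied to a potential containing a multiple of
$\log\|\sigma\|$. The next theorem settles what happens when \eqref{P} is dropped.

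\begin{theorem}\label{deg}
Let $\pl M$ be locally flat, and do not assume \eqref{P}.

{\rm(i)} $0\leq\Omega_0+dd^c\Phi\leq C d^{-2}\|\sigma\|^{-A}\omega$ on
$M^\circ\setminus E$. Thus $\Phi$ is locally $C^{1,\alpha}$ there for all
$\alpha<1$.

{\rm(ii)} There is an example, with $m=2$ and $E=0$, in which \eqref{MA} has no
solution of class $C^1$ up to the boundary.
\end{theorem}

Together, Theorems \ref{main} and \ref{deg} prove every assertion of
\cite[Theorem 2]{PS} except $C^{1,\alpha}$ regularity at the boundary without
\eqref{P}, which is false. The example applies also to
\cite[Theorem 1.1]{CTW18}, if that is read up to the boundary. For geodesics with
degenerate end points, the part of (i) in the fiber directions is in \cite{BD,He}.
Boundary data which degenerate in a controlled way are treated in \cite{CM}.

\medskip
Condition \eqref{P} holds for geodesic rays, so we recover \cite[Theorem 3]{PS} in
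full, with the regularity of \cite{CTW18}.

\begin{theorem}\label{ray}
Let ${\cal L}\to{\cal X}\to\C$ be a test configuration for a positive line bundle
$L\to X$, let $p:\tilde{\cal X}\to{\cal X}$ be an equivariant resolution, and let
$M$ be the part of $\tilde{\cal X}$ over the closed unit disk. Let $\Omega_0\geq0$
be the curvature of a rotation invariant metric on a positive power of
$p^*{\cal L}$, with $\Omega_0>0$ off the central fiber. Then \eqref{MA} has a
bounded rotation invariant solution which is locally $C^{1,1}$ off the central
fiber, boundary included.
\end{theorem}

The a priori estimates of \cite[Theorem 1]{PS} are not used in any of these
proofs. For completeness, a short derivation of them is given in \S6.

\section{Principles of Kiselman and Bedford-Taylor}

Besides elementary properties of psh functions and the linear Dirichlet problem,
the proof of Theorem \ref{main} uses two classical facts.

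\medskip
\emph{Kiselman's minimum principle} \cite{K}. Let $U\subset\C^m$ be open and let
$I$ be an open interval. If $u(z,\tau)$ is psh on $U\times\{\Re\tau\in I\}$,
bounded below, and independent of $\Im\tau$, then $\inf_\tau u(z,\tau)$ is psh on
$U$. By adding local potentials, the same holds for $\theta$-psh functions, where
$\theta$ is a smooth closed real $(1,1)$-form on $U$.

\emph{Maximality} \cite{BT76,BT82}. A locally bounded psh function $u$ satisfies
$(dd^cu)^m=0$ if and only if it is maximal. This means that $v\leq u$ on $G$
whenever $G$ is a relatively compact open set, $v$ is psh on $G$, and
$\limsup(v-u)\leq0$ at $\pl G$.

\begin{lemma}\label{perron}
The envelope $\Phi$ solves \eqref{MA}, and $0\leq\Phi\leq Cd$. If $v$ is
$\Omega_0$-psh on an open set $G\subset M^\circ$, and $\limsup(v-\Phi)\leq0$ at
each point of the boundary of $G$ in $M$, then $v\leq\Phi$ on $G$.
\end{lemma}

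\begin{proof}
Let $h\in C^\infty(M)$ solve the linear problem $\tr_\omega(\Omega_0+dd^ch)=0$,
$h|_{\pl M}=0$. Every competitor in \eqref{env} lies below $h$, and $0$ is a
competitor. So the upper semicontinuous regularization of $\Phi$ is a competitor
and equals $\Phi$, and $0\leq\Phi\leq h\leq Cd$. Given $v$ and $\eta>0$, the
function equal to $\max(\Phi,v-\eta)$ on $G$ and to $\Phi$ elsewhere agrees with
$\Phi$ near $\pl G$. It is thus a competitor, so $v-\eta\leq\Phi$. This proves the
comparison statement, and the equation follows by maximality.
\end{proof}

\section{Proof of Theorem 1}

Fix finitely many charts $U_j$ of $M$, each relatively compact in a larger chart.
Fix smooth functions $0\leq\chi_j\leq1$, with support in $U_j$, such that the sets
$\{\chi_j=1\}$ cover $M$. Below, $\delta>0$ is small, and constants do not depend
on it.

\subsection{From the boundary to the interior}

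Let $k=1$ or $2$. In the coordinates of $U_j$, set
\begin{equation}\label{S}
S_j(z,r)=\max\Big\{\frac{\Phi(p)+\Phi(q)}2:\ \ |p-q|\leq2r,\ \
\Big|\frac{p+q}2-z\Big|\leq r^k\Big\}.
\end{equation}
The points $p,q$ lie within $2r$ of $z$. Thus, for a fixed large $L$, the function
$S_j$ is defined for $0<r\leq\delta$ and $z\in U_j\cap G$, where
$G=\{d>L\delta\}$. It is non-decreasing in $r$, and $S_j(z,r)\geq\Phi(z)$.

A transition map $F$ between two charts satisfies $|F(p)-F(q)|\leq C|p-q|$ and, by
Taylor's formula,
\[
\Big|\frac{F(p)+F(q)}2-F(z)\Big|\leq C\Big|\frac{p+q}2-z\Big|+C|p-q|^2 .
\]
Since $k\leq2$, there is therefore a constant $K>1$ such that
\begin{equation}\label{change}
S_i(z,r/K)\leq S_j(z,r),\qquad z\in U_i\cap U_j\cap G .
\end{equation}

\begin{lemma}\label{key}
Suppose that, for all $j$ and all small $\delta$,
\begin{equation}\label{hyp}
S_j(z,\delta)\leq\Phi(z)+C\delta^k\qquad
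\text{when }z\in U_j,\ \ L\delta<d(z)<2L\delta .
\end{equation}
Then, in each $U_j\cap(M^\circ\setminus E)$, the distributional derivatives of
$\Phi$ of order $k$ are bounded by $C'\|\sigma\|^{-A}$, for some constants $C',A$.
\end{lemma}

\begin{proof}
\emph{(a) The local transforms.} For $a,b$ in the closed unit ball of $\C^m$ and
$r=|e^\tau|<\delta$, consider the holomorphic maps
\[
p_\pm(z,\tau)=z+e^{k\tau}b\pm e^\tau a .
\]
In the coordinates $(z,\tau)$, the coefficients of the form
$\frac12(p_+^*\Omega_0+p_-^*\Omega_0)-\Omega_0(z)$ are $O(r^k+r^2)=O(r^k)$,
because the terms linear in $e^\tau a$ and its conjugate cancel. Also
$dd^cr^k=\frac{k^2}4r^k\,dd^c|\tau|^2$. Hence, for a fixed large $C_0$, all the
functions
\[
\tfrac12(\Phi\circ p_++\Phi\circ p_-)+C_0r^k
\]
are $(\Omega_0+C_0\delta^kdd^c|z|^2)$-psh in $(z,\tau)$. Their maximum over
$(a,b)$ is $S_j(z,r)+C_0r^k$. It is upper semicontinuous because $(a,b)$ ranges
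over a compact set, so it has the same property. Now $\log r=\Re\tau$ is
pluriharmonic. By Kiselman's principle,
\begin{equation}\label{V}
V_j(z)=\inf_{0<r<\delta}\Big[S_j(z,r)+C_0r^k+\delta^k\log\frac\delta r\Big]
\end{equation}
satisfies $\Omega_0+dd^cV_j\geq-C\delta^k\omega$ on $U_j\cap G$. Letting
$r\to\delta$ shows that $V_j\leq S_j(\cdot,\delta)+C_0\delta^k$.

\smallskip
\emph{(b) Gluing.} Replacing $r$ by $r/K$ and using \eqref{change}, we find
$V_i\leq V_j+\delta^k\log K$ on overlaps. Define on $G$
\[
W(z)=\max_{j:\,z\in U_j}\big[V_j(z)+(1+\log K)\,\delta^k\chi_j(z)\big].
\]
An index with $\chi_j(z)=0$ is beaten by one with $\chi_i(z)=1$. So near any point
$z_0$, the maximum may be taken over the fixed set of indices with $z_0\in U_j$.
It follows that $W$ is quasi-psh, with
\[
\Omega_0+dd^cW\geq-\lambda\omega,\qquad\lambda=C_1\delta^k<1 .
\]
Moreover $W\leq C$, and \eqref{hyp} gives $W\leq\Phi+C_2\delta^k$ near $\pl G$.

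\smallskip
\emph{(c) Comparison.} By \eqref{psi}, the function $(1-\lambda)W+\lambda\psi$ is
$\Omega_0$-psh on $G$. It is at most $\Phi+C_2\delta^k$ near $\pl G$, since
$\psi\leq0\leq\Phi$. By Lemma \ref{perron}, this bound holds on all of $G$. Thus,
at $z\in U_j\cap G\setminus E$,
\[
V_j\leq W\leq\Phi+C_2\delta^k+\lambda(W-\psi)<\Phi+\Lambda\delta^k,
\qquad \Lambda=C_3(1-\psi(z)).
\]
By the definition of $V_j$, there is an $r<\delta$ with
\[
\big[S_j(z,r)-\Phi(z)\big]+\delta^k\log\frac\delta r<\Lambda\delta^k .
\]
Both terms on the left are non-negative. The bound on the second says that $r$
exceeds $\rho=e^{-\Lambda}\delta$. The bound on the first, with the monotonicity
of $S_j$, then gives
\begin{equation}\label{out}
S_j(z,\rho)-\Phi(z)\leq\Lambda e^{k\Lambda}\rho^k
\leq C\|\sigma(z)\|^{-A}\rho^k .
\end{equation}
As $\delta$ is arbitrary, this holds for all small $\rho$, locally uniformly in
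$z\in M^\circ\setminus E$.

For $k=1$, take $p=q$ in \eqref{S}. Then \eqref{out} is the asserted Lipschitz
bound. For $k=2$, take $p,q=z\pm\rho e$ with $e$ a real unit vector, and let
$\rho\to0$. We get $\pl_e^2\Phi\leq C\|\sigma\|^{-A}$ as distributions. The sum of
these derivatives over an orthonormal basis is at least $-C$, because $\Phi$ is
$\Omega_0$-psh. So each is also bounded below by $-C\|\sigma\|^{-A}$, and the
mixed derivatives are bounded by polarization.
\end{proof}

\subsection{Proof of the gradient bound}

For $k=1$, the hypothesis \eqref{hyp} is immediate from $0\leq\Phi\leq Cd$. This
proves Theorem \ref{main}(i).

\subsection{Proof of the Hessian bound}

Assume now that $\pl M$ is locally flat and that \eqref{P} holds. Near a boundary
point write $z=(x,t)$, where $x=\Re z_m\geq0$, $y=\Im z_m$ and
$t=(z_1,\dots,z_{m-1},y)$. After a dilation, the chart contains the box
$\{0\leq x\leq4,\ |t|\leq4\}$, the box misses $E$, and on it $\Omega_0$ is
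positive in the directions $z_1,\dots,z_{m-1}$.

\begin{lemma}\label{bdry}
For $|t_0|\leq1$ and small $\delta$, there is a number $\ell$, with $|\ell|\leq C$,
such that
\[
|\Phi(x,t)-\ell x|\leq C\delta^2\qquad
\text{for }0\leq x\leq\delta,\ \ |t-t_0|\leq\delta .
\]
\end{lemma}

\begin{proof}
For a large constant $R$, the form $\theta=\Omega_0+R\,dd^cx^2$ satisfies
$\theta\geq c\,dd^c|z|^2$ on the box, with $c>0$. It suffices to prove the lemma
for $\vp=\Phi+Rx(4-x)$. Since $\theta+dd^c\vp=\Omega_0+dd^c\Phi$, Lemma
\ref{perron} compares $\theta$-psh functions with $\vp$. By part (i), $\vp$ has a
Lipschitz constant $N$ on the box, and $0\leq\vp\leq Nx$.

\smallskip
\emph{(a) Tangential translations.} For $|t_1|\leq2$ and a small tangential vector
$s$, consider
\[
v(x,t)=(1-B|s|)\,\vp(x,t+s)-N|s|\,(x^2+|t-t_1|^2)
\]
on the half ball $\{x>0,\ x^2+|t-t_1|^2<1\}$. Translation by $s$ is holomorphic
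and changes $\theta$ by $O(|s|)$. Hence
$\theta+dd^cv\geq(Bc-C-N)|s|\,dd^c|z|^2\geq0$ for a fixed large $B$. On the flat
part of the boundary $v\leq0=\vp$, and on the spherical part $v\leq\vp$ by the
Lipschitz bound. So $v\leq\vp$ inside. At $t=t_1$ this gives
$\vp(x,t_1+s)-\vp(x,t_1)\leq(B+1)N|s|x$, and therefore
\begin{equation}\label{tang}
|\vp(x,t)-\vp(x,t')|\leq Cx|t-t'|\qquad(0\leq x<1,\ \ |t|,|t'|\leq2).
\end{equation}
This is a finite difference form of the barrier argument of \cite{CKNS,G}.

\smallskip
\emph{(b) The normal direction.} Let $N\delta\leq c$ and
$\ell=\vp(\delta,t_0)/\delta\in[0,N]$. By \eqref{tang},
\begin{equation}\label{top}
|\vp(\delta,t)-\ell\delta|\leq C\delta|t-t_0|\leq c|t-t_0|^2+C_4\delta^2
\qquad(|t-t_0|\leq1).
\end{equation}
We claim that
\begin{align*}
\vp&\geq(\ell-C_4\delta)x-c|t-t_0|^2
&&\text{on }D=\{0<x<\delta,\ |t-t_0|<1\},\\
\vp&\leq(\ell+C_4\delta)x+c(y-y_0)^2+C_5x(\delta-x)
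&&\text{on }D',
\end{align*}
where $D'$ is the rectangle cut out of $D$ by the $z_m$-line through $(0,t_0)$.
Both inequalities hold on the respective boundaries: at $x=0$ because $\vp=0$, at
$x=\delta$ by \eqref{top}, and at $|t-t_0|=1$ because $\vp$ and $\ell x$ lie in
$[0,c]$. The first right hand side is $\theta$-psh, so the first inequality
follows by comparison. On $D'$ we have $\vp_{xx}+\vp_{yy}\geq-C$, while the second
right hand side has Laplacian $2c-2C_5$. For a fixed large $C_5$, the second
inequality follows from the maximum principle in the plane.

At $t=t_0$ we obtain $|\vp(x,t_0)-\ell x|\leq C\delta^2$, and \eqref{tang} extends
this to $|t-t_0|\leq\delta$.
\end{proof}

Choose the charts so that each $U_j$ either has closure in $M^\circ$, or is a box
$\{0\leq x<1,\ |t|<1\}$ in coordinates as above. Only the boxes matter in
\eqref{hyp}. By Lemma \ref{bdry}, applied with a fixed multiple of $\delta$, we
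have $\Phi=\ell x+O(\delta^2)$ at all the points $z,p,q$ involved. Hence, for
$k=2$,
\[
\frac{\Phi(p)+\Phi(q)}2-\Phi(z)\leq|\ell|\,\Big|\frac{p+q}2-z\Big|+C\delta^2
\leq C'\delta^2 .
\]
Lemma \ref{key} applies, and Theorem \ref{main} is proved.

\section{Proof of Theorem 2}

This section is needed only when \eqref{P} fails.

\subsection{The inequality of Yau and Aubin with weights}

Let $\omega'=dd^cu$ be a K\"ahler form in a chart, with $u\in C^4$. Write
$\Delta'=u^{i\bar j}\pl_i\pl_{\bar j}$, $f=\log\det(u_{i\bar j})$ and
$T=\tr_{\omega'}\omega$. For smooth weights $a_l>0$, the function
$Q=\sum_la_lu_{l\bar l}$ satisfies
\begin{equation}\label{AY}
Q\,\Delta'\log Q\geq\sum_la_l\big(f_{l\bar l}+u_{l\bar l}\,\Delta'\log a_l\big).
\end{equation}
This is the computation of \cite{Y}. For fixed $l$, differentiating $f$ twice gives
\[
\Delta'u_{l\bar l}
=f_{l\bar l}+u^{i\bar q}u^{p\bar j}u_{i\bar jl}u_{p\bar q\bar l}
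\geq f_{l\bar l}+|\pl u_{l\bar l}|^2_{\omega'}/u_{l\bar l},
\]
by the Cauchy-Schwarz inequality. Thus
$\Delta'\log u_{l\bar l}\geq f_{l\bar l}/u_{l\bar l}$, and \eqref{AY} follows from
the convexity of $(y_l)\mapsto\log\sum e^{y_l}$. We also note, by considering
eigenvalues, that
\begin{equation}\label{eig}
T\leq C\ \text{ and }\ \omega'^m\leq C\omega^m\quad\Longrightarrow\quad
\omega'\leq C'\omega .
\end{equation}

\subsection{Proof of the interior bound}

The idea is to give the normal direction the weight $x^2$, so that no boundary
estimate is required. Here, and only here, we use the non-degenerate existence
theorem, as \cite{PS} does. It states that if $\Omega$ is a K\"ahler form on $M$
and $0<\mu\leq\Omega^m$ is a smooth volume form, then $(\Omega+dd^cv)^m=\mu$,
$v|_{\pl M}=0$ has a strictly $\Omega$-psh solution $v\in C^\infty(M)$
(\cite[Theorem 1.3]{B12}, \cite[Theorem B]{Bo}).

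For $0<s<1$, let $\Phi_s$ be the solution for $\Omega_s=(1-s)\Omega_0+s\omega$ and
$\mu=(s/2)^m\omega^m$, and put $\omega'=\Omega_s+dd^c\Phi_s$. Then
\begin{equation}\label{sand}
(1-s)\Phi\leq\Phi_s\leq\Phi-s\psi .
\end{equation}
The second inequality holds because $\Phi_s+s\psi$ competes in \eqref{env}. For the
first, note that $\Omega_s+dd^c(1-s)\Phi\geq s\omega$. At an interior maximum of
$(1-s)\Phi-\Phi_s$ we would thus have $\omega'\geq s\omega$, contradicting the
equation. Set $\vp=\Phi_s-(1-s)\psi$. Then $\omega'=\omega+dd^c\vp$ off $E$,
$0\leq\vp\leq C-\psi$, and $\vp\to+\infty$ at $E$.

Take charts $U_j$ which either have closure in $M^\circ$ or are flat boxes. Define
$Q_j$ as in \S4.1, with $a_m=x^2$ in the boxes and all other weights equal to $1$.
The fields $\pl_1,\dots,\pl_{m-1},x\pl_m$ generate, over the smooth functions, the
$(1,0)$-fields which are complex tangential along $\pl M$. This description does
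not depend on the chart, so $Q_i\leq KQ_j$ on $\overline U_i\cap\overline U_j$,
with $K$ independent of $s$. Maximize
\[
\log Q_j+(1+\log K)\chi_j-A\vp
\]
over $j$ and over $\overline U_j\setminus E$. At the maximum $\chi_j>0$, so the
point lies in $U_j$. We claim that $Q_j\leq C$ there.

On $\pl M$ this is clear, since $Q_j$ involves only tangential derivatives of
$\Phi_s$, which vanish. At an interior point we may assume $Q_j\geq1$. We have
$f_{l\bar l}\geq-C$ and, in a box, $x^2\Delta'\log x^2=-\frac12u^{m\bar m}$.
Because $(u^{i\bar j})$ is inverse to $(u_{i\bar j})$,
\[
u_{m\bar m}u^{m\bar m}=1-\sum_{\beta<m}u_{m\bar\beta}u^{m\bar\beta}
=2-m+\sum_{\alpha,\beta<m}u_{\alpha\bar\beta}u^{\alpha\bar\beta}
\leq1+CQ_jT .
\]
So \eqref{AY} gives $\Delta'\log Q_j\geq-C-CT$. As $\Delta'\vp=m-T$, at the maximum
\[
0\geq(A-C)T-Am-C .
\]
For a fixed large $A$ this bounds $T$, and the claim follows from \eqref{eig}.

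Consequently $Q_j\leq Ce^{A\vp}\leq Ce^{-A\psi}$ everywhere, and
$\omega'\leq Cd^{-2}e^{-A\psi}\omega$. Letting $s\to0$ and using \eqref{sand}, we
obtain the estimate in Theorem \ref{deg}(i). A function with locally bounded
Laplacian is locally $C^{1,\alpha}$ for all $\alpha<1$, so (i) is proved.

\subsection{Failure of regularity at the boundary}

\emph{(a) The data.} We construct on ${\bf P}^1$ a smooth form $\theta\geq0$, a
smooth $\theta$-psh function $w\leq0$, and a connected open set $N_1$, such that
\begin{equation}\label{cusp}
\theta=0\ \text{ and }\ w<0\ \text{ on }N_1,\qquad 0\in\overline N_1,\qquad w(0)=0 .
\end{equation}
Let $z=\xi+i\eta$, and let $0\leq\kappa\leq1$ be smooth, equal to $1$ on $[-1,1]$
and supported in $(-2,2)$. For $\xi>0$ put $g=\xi^{-1}+\eta^2\xi^{-5}$ and
\[
w=-\kappa(|z|)\,e^{-g},\qquad
\theta=K e^{-1/(2\xi)}\kappa(|z|/2)
\big[1-\kappa(\xi/\xi_0)\kappa(\eta/\xi^3)\big]\,d\xi\wedge d\eta .
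\]
Both extend smoothly by zero to ${\bf P}^1$. For $n=1,2$ let
$N_n=\{0<\xi<n\xi_0,\ |\eta|<n\xi^3\}$. On $N_2$ we have $\Delta g\geq2\xi^{-5}$ and
$|\nabla g|^2=O(\xi^{-4})$. So $\Delta w=e^{-g}(\Delta g-|\nabla g|^2)>0$ there, if
$\xi_0$ is small. Off $N_2$ the bracket equals $1$, and
$|\Delta w|\leq Ce^{-1/(2\xi)}\kappa(|z|/2)$. Thus $\theta+dd^cw\geq0$ for large
$K$, and \eqref{cusp} holds.

Let $M={\bf P}^1\times\{\tau\in\C/2\pi i{\bf Z}:\ 0\leq t=\Re\tau\leq1\}$. Let
$\underline\vp$ be a regularized maximum of $-Rt$ and $w-R(1-t)$, with $R$ large.
It is smooth and $\theta$-psh, and equals $0$ at $t=0$ and $w$ at $t=1$. Put
$\Omega_0=\theta+dd^c\underline\vp\geq0$. Since $\int\theta>0$, there is a smooth
$h$ with $\theta+dd^ch>0$ on ${\bf P}^1$. Then
$\Omega_0+dd^c(h+t^2-\underline\vp)>0$, which is \eqref{E} with $E=0$.

\smallskip
\emph{(b) The normal derivative jumps.} The function $\vp=\Phi+\underline\vp$ is the
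largest $\theta$-psh function with boundary values $0$ and $w$. It is independent
of $\Im\tau$, hence convex in $t$, and $w\leq\vp\leq tw$. In particular
$\vp(0,t)=0$ for all $t$.

Fix $z_0\in N_1$ and $\gamma=-w(z_0)/2>0$. As in \cite{DR}, consider
\[
P(z)=\inf_{0<t<1}\,(\vp(z,t)+\gamma t)\leq0 .
\]
Since $\theta=0$ on $N_1$, Kiselman's principle shows that $P$ is subharmonic
there. Also $P(z_0)\leq w(z_0)+\gamma<0$, so $P<0$ throughout $N_1$ by the strong
maximum principle. By convexity in $t$,
\[
\pl_t\vp(z,0^+)<-\gamma\quad\text{for all }z\in N_1,\qquad\text{whereas}\qquad
\pl_t\vp(0,0^+)=0 .
\]
As $0\in\overline N_1$, the function $\Phi$ is not $C^1$ up to the boundary.

Finally, any solution $\Phi'\in C^0(M)$ of \eqref{MA} equals $\Phi$. Clearly
$\Phi'\leq\Phi$. For $0<s<1$, the function $v=(1-s)\Phi+s\psi$ is strictly
$\Omega_0$-psh. If $v-\Phi'$ had an interior maximum at $z_1$, then
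$v-c|z-z_1|^2$, with $c>0$ small, would contradict the maximality of $\Phi'$ on a
small ball about $z_1$. So $v\leq\Phi'$, and we let $s\to0$. Theorem \ref{deg} is
proved.

\section{Geodesic rays}

We prove Theorem \ref{ray}. If $w$ is the coordinate on the disk, the local
coordinate $z_m=-\log w$ shows that $\pl M$ is locally flat. Condition \eqref{P}
holds by assumption. The envelope $\Phi$ is rotation invariant by its definition.
It is a bounded solution by Lemma \ref{perron}, whose proof uses $\omega$ only as a
Hermitian metric. It remains to arrange \eqref{E}.

Suppose first that $p$ is a composition of blow-ups with centers in the central
fiber. Then there is an effective divisor $E$ in the central fiber with $O(-E)$
ample relative to $p$. For a large multiple $n$ of the given power,
$p^*{\cal L}^n\otimes O(-E)$ is ample relative to $\C$, so one of its powers embeds
$\tilde{\cal X}$ in some ${\bf P}^N\times\C$. The Fubini-Study metric times
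$e^{-|w|^2}$ then gives this bundle a metric of positive curvature. The curvature
has the form $n'\Omega_0+dd^c\log H$, with $n'>0$ and $H$ a metric on $O(E)$. This
is \eqref{E}, and Theorem \ref{main} applies.

By Hironaka's theorems, any resolution is dominated by one of this kind, through a
modification $\pi$ which is an isomorphism off the central fiber. Pull-back by
$\pi$ is a bijection between $\Omega_0$-psh and $\pi^*\Omega_0$-psh functions. So
the two envelopes correspond, and the general case follows.

\section{The a priori estimates}

We end with \cite[Theorem 1]{PS}. The method here is that of
\cite{B09,Y,Ts,PS}. It is shortened by working with a single partial derivative,
and by omitting the estimate for the distance from the maximum point to $E$.

\begin{theorem}
Let $F>0$ be smooth, and let $\Psi\in C^2(M)\cap C^4(M^\circ)$ satisfy
$\omega'=\Omega_0+dd^c\Psi\geq0$ and $\omega'^m=F\omega^m$. Let $-B$ be a lower
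bound for the bisectional curvature of $\omega$, with $B\e>1$. Then
\[
|\nabla\Psi|^2\leq C_1\|\sigma\|^{-2\e(B+3)},\qquad
|\Delta\Psi|\leq C_2\|\sigma\|^{-2\e(B+1)} .
\]
Apart from $(M,\Omega_0,E,H,\e,B)$, the constant $C_1$ depends only on upper bounds
for $F$, $|\nabla F^{1/m}|$, $|\Psi|$ and $\sup_{\pl M}|\nabla\Psi|$, and $C_2$ only
on upper bounds for $-\Delta\log F$, ${\rm osc}\,\Psi$ and $\sup_{\pl M}\Delta\Psi$.
\end{theorem}

\begin{proof}
Put $\vp=\Psi-\inf\Psi-\psi+1\geq1$, so that $\omega'=\omega+dd^c\vp$ off $E$. We
use the notation of \S4.1, and write $g_{i\bar j}$ for the coefficients of $\omega$.

\smallskip
\emph{(a) The gradient.} Let $\gamma(\vp)=(B+2)\vp+\log\vp$ and
$\alpha=\log|\nabla\vp|^2-\gamma(\vp)$. We have
$|\nabla\psi|^2\leq C\|\sigma\|^{-2}\leq Ce^{-B\psi}$. Hence $\alpha\to-\infty$ at
$E$, and it suffices to bound $\alpha$ from above. This is clear on $\pl M$.

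At an interior maximum, choose normal coordinates with $\vp_i=0$ for $i>1$, and put
$w=\vp_1$. We may assume $|w|>2\sup|\nabla F^{1/m}|$. Since
$|\nabla\vp|^2\geq|w|^2/g_{1\bar1}$ nearby, the function
$\log|w|^2-\log g_{1\bar1}-\gamma(\vp)$ has a local maximum at the same point.
There $w_i/w=\gamma'\vp_i-\overline{w_{\bar i}/w}$ and
$w_{\bar j}=u_{1\bar j}-\delta_{1j}$, so
\[
-\frac{u^{i\bar j}w_iw_{\bar j}}{w^2}
=\frac{|\bar\pl w|^2_{\omega'}}{|w|^2}-\gamma'(1-u^{1\bar1})\geq-\gamma' .
\]
Also $|\Delta'w|=|(\log F)_1|\leq T|\nabla F^{1/m}|$, because $T\geq mF^{-1/m}$.
Hence
\[
\Delta'\log|w|^2=2\Re\Big(\frac{\Delta'w}w
-\frac{u^{i\bar j}w_iw_{\bar j}}{w^2}\Big)\geq-T-2\gamma' .
\]
With $-\Delta'\log g_{1\bar1}\geq-BT$ and $B+2\leq\gamma'\leq B+3$, the maximum
principle gives
\[
0\geq T+\vp^{-2}|\nabla\vp|^2_{\omega'}-(m+2)(B+3).
\]
By \eqref{eig}, $|\nabla\vp|^2\leq C\vp^2$ at this point. So
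$\alpha\leq C+\log\vp-(B+2)\vp\leq C$.

\smallskip
\emph{(b) The Laplacian.} Let $Q=\tr_\omega\omega'$. On $\pl M$ we have
$F\leq(Q/m)^m\leq C$, and the bound on $-\Delta\log F$ then gives $F\leq C$ on $M$.
Consider an interior maximum of $\log Q-(B+1)\vp$ at which $Q\geq1$. In normal
coordinates diagonalizing $\omega'$ there,
$Q=\sum_lu_{l\bar l}/g_{l\bar l}+O(|z|^3)$. So \eqref{AY} gives
$\Delta'\log Q\geq-C-BT$. Thus $T\leq C$, and $Q\leq C$ at this point by
\eqref{eig}. In all cases $Q\leq Ce^{(B+1)\vp}$ on $M\setminus E$, and
$|\Delta\Psi|\leq Q+C$.
\end{proof}

\end{document}
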